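\documentclass[reqno,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\cct}{\mathrm{cc}_{\Delta}}
\newcommand{\ccc}{\mathrm{cc}'}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bt}{\boldsymbol{\tau}}

\title{Asymptotics of the Prague dimension of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Patton and Warnke showed that the Prague dimension of the binomial random graph $\Gnp$ typically has order $n/\log n$ for constant $p$, and asked for its asymptotics. We prove that it is typically $(1+o(1))nH(p)/(2\log (np))$, where $H$ is the entropy function, for all $(\log n)^{\omega(1)}/n\le p\le 1-n^{-o(1)}$. In particular, almost all $n$-vertex graphs have Prague dimension $(1+o(1))n/(2\log_2 n)$. The main new ingredient is a weighted random greedy covering by overlapping cliques that loses almost no entropy.
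\end{abstract}

\section{Introduction}
One way to measure the complexity of a structure is to ask how many simple factors are needed to represent it. For graphs this leads to the \emph{Prague dimension} (or product dimension) of Ne\v{s}et\v{r}il, Pultr and R\"odl~\cite{NP,NR78}: $\dimP(G)$ is the least number of complete graphs whose direct product contains an induced copy of $G$. Equivalently, it is the least length of distinct vectors labelling the vertices so that two vertices are adjacent exactly when their labels differ in all coordinates. Algebraic and probabilistic methods give general bounds~\cite{LNP,ER}, but asymptotically exact values are known for few classes of graphs.

The study of the binomial random graph $\Gnp$ was begun by Ne\v{s}et\v{r}il and R\"odl~\cite{NR83}, who showed for constant $p$ that whp\footnote{An event holds \emph{whp} (with high probability) if its probability tends to $1$ as $n\to\infty$. Logarithms are natural unless a base is shown.} $\dimP(\Gnp)=\Omega(n/\log n)$. An upper bound of the same order was conjectured by F\"uredi and Kantor~\cite{FK} and proved by Guo, Patton and Warnke~\cite{GPW}, who named the asymptotics as the main remaining problem. Later work has concerned sparse graphs. Molnar, R\"odl, Sales and Schacht~\cite{MRSS} proved the lower bound $np\log(1/p)/(5\log n)$, and showed that the order is $np$ when $n^{-1/3}(\log n)^{4/3}\ll p\ll n^{-\eps}$. Joos and Mattos~\cite{JM} proved the upper bound $O(np\log n/\log(np))$ for $(\log n)^{2+\eps}/n\le p<n^{-\eps}$, which determines the order when $n^{-1+\eps}\le p\le n^{-\eps}$. Each of these results leaves a gap of at least a constant factor.

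In this paper we determine the asymptotics, with one formula for both the dense and the sparse case. Write $H(p):=-p\log p-(1-p)\log(1-p)$.

\begin{theorem}[Asymptotic Prague dimension of random graphs]\label{thm:main}
If $p=p(n)$ satisfies $(\log n)^{\omega(1)}/n\le p\le 1-n^{-o(1)}$, then whp
\begin{equation}\label{eq:main}
\dimP(\Gnp)=(1+o(1))\frac{nH(p)}{2\log(np)}.
\end{equation}
\end{theorem}

\noindent
Taking $p=1/2$, almost all $n$-vertex graphs have Prague dimension $(1+o(1))n/(2\log_2n)$. A coordinate can be stored in $\lceil\log_2 n\rceil$ bits per vertex, so an optimal product representation of a typical graph is asymptotically no longer than the $\binom n2$ bits of its adjacency matrix. For $p=n^{-a}$ with fixed $a\in(0,1)$, the theorem sharpens the estimate $\Theta(np)$ of~\cite{MRSS,JM} to $\bigl(\frac{a}{2(1-a)}+o(1)\bigr)np$. The upper restriction on $p$ cannot be relaxed to $p\le 1-n^{-a}$; see Section~\ref{sec:concl}.

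\subsection{Thickness and chromatic index of clique coverings}
A \emph{clique covering} of $G$ is a family of cliques that together contain all edges of $G$. As in~\cite{GPW}, let $\cct(G)$ be the least $q$ for which some clique covering uses every vertex at most $q$ times. Let $\ccc(G)$ be the least $q$ for which some clique covering can be \emph{properly $q$-colored}, meaning that cliques of equal color are vertex-disjoint. Neither parameter increases when we pass to an induced subgraph, and it is well known (see~\cite{NR78,FK}) that
\begin{equation}\label{eq:sandwich}
\cct(\overline G)\le\ccc(\overline G)\le\dimP(G)\le\ccc(\overline G)+1 .
\end{equation}
Theorem~\ref{thm:main} therefore follows from our next result.

\begin{theorem}[Asymptotic thickness and chromatic index]\label{thm:cc}
For $p$ as in Theorem~\ref{thm:main}, whp both $\cct(\overline{\Gnp})$ and $\ccc(\overline{\Gnp})$ equal $(1+o(1))nH(p)/(2\log(np))$.
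\end{theorem}

\noindent
For constant $p$ this solves \cite[Problem~1]{GPW} for two of its four parameters. It also shows that the lower bound on $\cct$ in \cite[Section~4.1]{GPW} is sharp, as was tentatively suggested there. Since the Kneser rank of $G$ is within one of $\cct(\overline G)$, see~\cite{FK}, it too satisfies~\eqref{eq:main}.

\subsection{Proof strategy: covering without loss of entropy}\label{sec:strategy}
Most of the work lies in the upper bound on $\ccc$. We first describe the two constructions informally.

\textbf{Dense case: overlapping cliques.}
A color class carries about $n\log n$ units of entropy, while $\Gnp$ has $\binom n2H(p)$. We thus cannot afford to waste entropy when choosing cliques. Suppose that covered and uncovered edges have densities $t$ and $p-t$. We give a clique $K$ the weight $b^{\,\text{number of uncovered edges in }K}$, where $b=(1-t)/(p-t)$. With this weight, a fraction $t$ of the pairs in a selected clique is already covered, just as for a uniformly random vertex set. The second moment method then permits cliques with about $\log n/\log b$ new edges per vertex, so the number of colors should be
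\begin{equation}\label{eq:integral}
\frac{n}{2\log n}\int_0^p\log\frac{1-t}{p-t}\,dt=\frac{nH(p)}{2\log n}.
\end{equation}

The semi-random algorithms of~\cite{FR,GPW} use cliques so small that all common neighborhoods can be tracked. Ours start with almost $2\log_{1/p}n$ vertices, where this is impossible. (Griffiths and Mattos~\cite{GM} analyze a removal process for near-maximum cliques, but for constant $p$ it covers only $o(n^2)$ edges.) We do not track any variables through the process. Instead we enforce degree and codegree bounds by rejecting cliques, and equalize removal probabilities by extra random choices. The latter is a standard device of the nibble method, also used in~\cite{GPW}. Small sets of edges are then almost independent \emph{without conditioning on any good event}, which in turn shows that rejections are rare. This gives a bound in expectation, which we convert into a bound at every vertex by the affine plane decomposition of F\"uredi and Kantor~\cite{FK}.

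\textbf{Sparse case: evenly spread colorings.}
Like Joos and Mattos~\cite{JM}, we cover the non-edges by independent samples of a random vertex coloring. Their colorings come from greedy independent sets, which costs a constant factor. We need asymptotically optimal colorings that treat all non-edges almost equally. To find them we adapt Frieze's combination of a weak second moment bound with a concentration inequality~\cite{F}, applying it to many colorings at once.

\subsubsection{Technical results: upper and lower bounds}
The two constructions give the following bounds.

\begin{theorem}[Dense case]\label{thm:dense}
If $\min\{p,1-p\}\ge n^{-o(1)}$, then whp $\ccc(\Gnp)\le(1+o(1))nH(p)/(2\log n)$.
\end{theorem}

\begin{theorem}[Sparse case]\label{thm:sparse}
If $(\log n)^{\omega(1)}/n\le p\le n^{-a}$ for some fixed $a>0$, then whp $\ccc(\overline{\Gnp})\le(1+o(1))np\log(1/p)/(2\log(np))$.
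\end{theorem}

\noindent
The counting bounds of~\cite{GPW,MRSS} have $\log n$ in the denominator, which is too weak in the sparse case. A more economical encoding removes this loss.

\begin{lemma}[Lower bound]\label{lem:lower}
If $n^{-1}\le p\le 1-n^{-1/2}$, then whp $\cct(\overline{\Gnp})\ge(1-o(1))nH(p)/(2\log(np\log n))$.
\end{lemma}

\noindent
This lemma also shows that the upper bound of~\cite{JM} has the correct order throughout its range.

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
The lower bounds follow from Lemma~\ref{lem:lower} and~\eqref{eq:sandwich}, since $\log(np\log n)\sim\log(np)$. For the upper bounds we may assume, by passing to subsequences, that $\log(1/p)/\log n$ converges. If the limit is zero, apply Theorem~\ref{thm:dense} to $\overline{\Gnp}$, which is distributed as $G_{n,1-p}$, and note that $H(1-p)=H(p)$ and $\log(np)\sim\log n$. Otherwise apply Theorem~\ref{thm:sparse} and $p\log(1/p)\le H(p)$.
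\end{proof}

\subsection{Organization}
Theorems~\ref{thm:dense} and~\ref{thm:sparse} are proved in Sections~\ref{sec:dense} and~\ref{sec:sparse}, which are independent of each other. Section~\ref{sec:concl} discusses open problems, and Appendix~\ref{sec:lower} proves Lemma~\ref{lem:lower}.

Throughout, $N:=\binom n2$, and $\eps\in(0,1/10)$ is an arbitrary constant on which implicit constants may depend. Asymptotic statements refer to any sequence of pairs $(n,p)$ with $n\to\infty$ that satisfies the relevant hypothesis, and $n$ is assumed to be large. For Chernoff bounds we refer to~\cite{H,JLR}.

\section{Weighted random greedy covering algorithm}\label{sec:dense}
In this section we prove Theorem~\ref{thm:dense}, so we assume that $\min\{p,1-p\}\ge n^{-o(1)}$. Set
\begin{equation}\label{eq:etaq}
\eta:=\frac{p(1-p)}{(\log n)^3}\qquad\text{and}\qquad q:=\Bigl\lceil\frac{nH(p)}{2(1-4\eps)\log n}\Bigr\rceil .
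\end{equation}
As $H(p)\ge p(1-p)$, we have $\eta=n^{-o(1)}$, $q=n^{1-o(1)}$ and $\eta n=o(q)$. The main step is the following result.

\begin{theorem}[Covering almost all edges]\label{thm:almost}
There is a randomized algorithm which, on input $\Gnp$, returns a properly $q$-colored family of cliques with at most $1/\eta$ vertices each, such that the expected number of uncovered edges is at most $5\eta N$.
\end{theorem}

\noindent
Here the expectation is over both the input and the algorithm.

\subsection{Details of the algorithm}\label{sec:alg}
Let $h:=n^{-4}$, $\kappa:=n^{-1/2}$ and $I:=\lfloor(p-2\eta)/h\rfloor$. For $0\le i\le I$ define
\[
t_i:=\eta+ih,\quad u_i:=p-t_i,\quad b_i:=\frac{1-t_i}{u_i},\quad
D_i:=\frac{(1-2\eps)\log n}{\log b_i},\quad
k_i:=1+\Bigl\lfloor\frac{2(1-\eps)D_i}{1-t_i}\Bigr\rfloor .
\]
All estimates below are uniform in $i$. Since $t_i,u_i\ge\eta$, we have $1<b_i\le1/\eta$, and hence $D_i\to\infty$. From $(1-t_i)\log b_i\ge(1-t_i)(1-1/b_i)=1-p$ we get
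\[
k_i\le1+2(\log n)/(1-p)\le1/\eta .
\]
Call a graph \emph{$i$-sparse} if every vertex set $J$ spans at most $D_i|J|$ edges. Let $\sigma_i$ be the probability that the random graph $G_{k_i,1-t_i}$ is $i$-sparse, and let $m_i$ be its expected number of edges conditional on this event.

\begin{lemma}\label{lem:pattern}
We have $\sigma_i=1-o(1)$ and $m_i/k_i\ge(1-3\eps)\log n/\log b_i$.
\end{lemma}
\begin{proof}
We omit the index $i$. A set of $j=sk$ vertices spans on average $(1-t)\binom j2\le\theta Dj$ edges, where $\theta:=(1-\eps)s$. By the Chernoff bound it spans more than $Dj$ edges with probability at most $(\theta\ee^{1-\theta})^{Dj}$. The ratio $\log(\theta\ee^{1-\theta})/\log(s/\ee)$ is positive and continuous for $s\in(0,1]$, and tends to $1$ as $s\to0$. It is therefore at least some $c=c(\eps)>0$. Using $\binom kj\le(\ee/s)^j$, we obtain
\[
1-\sigma\le\sum_{j\ge1}\ee^{-(cD-1)j}=o(1).
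\]
The number of edges has mean $(1-t)\binom k2\sim(1-\eps)Dk\to\infty$, and its variance is at most its mean. Hence $m\sim(1-\eps)Dk$ by Cauchy--Schwarz. The claim follows from $(1-\eps)(1-2\eps)>1-3\eps$.
\end{proof}

The use of colors will be described by
\[
g_i:=\frac{Nk_i}{nq\,m_i}\qquad\text{and}\qquad y_i:=1-h\sum_{0\le j<i}g_j .
\]
Lemma~\ref{lem:pattern} gives $g_i\le(1-\eps)(\log b_i)/H(p)$. The integrand in~\eqref{eq:integral} is positive and increasing, and its integral is $H(p)$, so $h\sum_{i<I}\log b_i\le H(p)$. Using also $m_i\le k_i^2$, we conclude that
\begin{equation}\label{eq:y}
\eps\le y_i\le1\qquad\text{and}\qquad n^{-o(1)}\le g_i\le n^{o(1)} .
\end{equation}

The algorithm acts on two kinds of \emph{elements}: the \emph{pairs} in $\binom{[n]}2$ and the \emph{slots} in $[n]\times[q]$. Non-edges of $\Gnp$ are permanently \emph{absent}. Every other element is \emph{open} or \emph{closed}, and closed elements stay closed. At time $0$ all slots are open, and each edge is independently closed with probability $\eta/p$ and open otherwise. Put
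\[
\bigl(\pi_i(x),r_i(x)\bigr):=
\begin{cases}(u_i,\;1/u_i)&\text{if $x$ is a pair,}\\ (y_i,\;g_i/y_i)&\text{if $x$ is a slot.}\end{cases}
\]
Then $\pi_{i+1}(x)=(1-hr_i(x))\pi_i(x)$ and $n^{-o(1)}\le r_i(x)\le n^{o(1)}$.

For $0\le i<I$, step $i$ leads from time $i$ to time $i+1$. A set of pairs is \emph{scattered} if all its members are closed and no single step has closed two of them. (The initialization does not count as a step.) A \emph{candidate} at time $i$ is a tuple $z=(K,c)$ with $K\in\binom{[n]}{k_i}$ and $c\in[q]$. Let $S_z:=\binom K2\cup(K\times\{c\})$, let $R_z$ be the set of open elements of $S_z$, and let $F_z$ be the graph of open pairs in $K$. We call $z$ \emph{available} if
\begin{itemize}
\item[(i)] no pair in $S_z$ is absent, and all slots in $S_z$ are open;
\item[(ii)] $F_z$ is $i$-sparse;
\item[(iii)] the set of closed pairs in $S_z$ is scattered.
\end{itemize}
Define the weights
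\[
Z_z:=\ind{z\text{ available}}\frac{b_i^{e(F_z)}}{\sigma_iy_i^{k_i}}
\qquad\text{and}\qquad
w_z:=\frac{(1-\eta)N}{m_i\,q\binom n{k_i}}\,Z_z .
\]
For distinct elements $x,x'$ set
\[
W_x:=\sum_{z:\,x\in R_z}w_z\qquad\text{and}\qquad W_{x,x'}:=\sum_{z:\,x,x'\in R_z}w_z .
\]
We \emph{reject} $z$ if $W_x>r_i(x)$ for some $x\in R_z$, or if $W_{x,x'}>\kappa$ for some distinct $x,x'\in R_z$. Let $\widetilde W_x$ and $\widetilde W_{x,x'}$ be the corresponding sums over non-rejected candidates. By construction, $\widetilde W_x\le r_i(x)$ and $\widetilde W_{x,x'}\le\kappa$ always hold.

\medskip\noindent
\textbf{Step $i$ of the algorithm.} Perform exactly one of the following actions.
\begin{itemize}
\item For a non-rejected $z=(K,c)$, with probability $hw_z$: add $K$ to the output with color $c$, and close all of $R_z$.
\item For an open element $x$, with probability $h(r_i(x)-\widetilde W_x)$: \emph{discard} $x$, that is, close only $x$.
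\item With the remaining probability: do nothing.
\end{itemize}
This is well defined, since the first two kinds of action have total probability at most $h\sum_xr_i(x)\le n^{-2+o(1)}$. By~(i), the output is a properly $q$-colored family of cliques. Moreover, for \emph{every} history up to time $i$ and all distinct open elements $x,x'$, the set $R$ of elements closed in step $i$ satisfies
\begin{equation}\label{eq:rates}
\P(x\in R\mid\text{history})=hr_i(x)\qquad\text{and}\qquad\P(x,x'\in R\mid\text{history})\le h\kappa .
\end{equation}
In particular, $x$ is open at time $i$ with probability exactly $\pi_i(x)$.

\subsection{The uncovered edges: proof of Theorem~\ref{thm:almost}}
Set $\ell:=2\eta^{-2}$ and $\xi:=n^{-1/3}$. The next lemma, whose proof we postpone to Section~\ref{sec:indep}, is the only pseudo-randomness property we need.

\begin{lemma}[Approximate independence]\label{lem:indep}
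Let $A$ be a set of elements, and let $B_1,B_2$ be sets of pairs. Suppose that $B:=B_1\cup B_2$ is disjoint from $A$ and $|A|+|B|\le\ell$. Let $\cE_i(A,B_1,B_2)$ be the event that at time $i$ all of $A$ is open and each of $B_1,B_2$ is scattered. Then, for $0\le i\le I$,
\[
\P\bigl(\cE_i(A,B_1,B_2)\bigr)=(1\pm\xi)\,\Pi_i(A,B),\qquad\text{where}\quad\Pi_i(A,B):=t_i^{|B|}\prod_{x\in A}\pi_i(x).
\]
\end{lemma}

Fix $i<I$ and omit it from the notation. Let $\E^*$ denote expectation in the following \emph{product model}. All elements have independent states. A pair is open, closed or absent with probabilities $u$, $t$ and $1-p$, and a slot is open with probability $y$. The weights are defined as before, but without condition~(iii).

For candidates $z=(K,c)$ and $z'=(K',c')$, and any function $f\ge0$ of the states in $S_z\cup S_{z'}$, we have
\begin{equation}\label{eq:transfer}
\E[w_zw_{z'}f]=(1\pm\xi)\,\E^*[w_zw_{z'}f].
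\end{equation}
To see this, expand both sides according to the set $A$ of open elements in $S_z\cup S_{z'}$, and apply Lemma~\ref{lem:indep} with $B_1=\binom K2\setminus A$ and $B_2=\binom{K'}2\setminus A$. All terms are nonnegative, and $|S_z\cup S_{z'}|\le2k^2\le\ell$. Likewise $\E[w_zf]=(1\pm\xi)\E^*[w_zf]$ when $f$ depends only on the states in $S_z$.

\subsubsection{Moments in the product model}
Since $ub=1-t$, every $i$-sparse graph $F$ on $K$ satisfies
\[
\E^*\bigl[Z_z\ind{F_z=F}\bigr]=(1-t)^{e(F)}\,t^{\binom k2-e(F)}/\sigma .
\]
Thus $\E^*Z_z=1$ and $\E^*[Z_ze(F_z)]=m$. It follows that $\E^*W_x$ sums to $(1-\eta)N$ over all pairs, and to $(1-\eta)Nk/m$ over all slots. By symmetry, every element satisfies
\begin{equation}\label{eq:first}
\E^*W_x=\pi(x)\bar r(x),\qquad\text{where}\quad\bar r(x):=(1-\eta)r(x).
\end{equation}

We next show that
\begin{equation}\label{eq:Delta}
\Delta:=\sum_{z,z':\,|S_z\cap S_{z'}|\ge2}\E^*[w_zw_{z'}]\le n^{1+o(1)} .
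\end{equation}
Suppose that $|K\cap K'|=j$. If $z$ is available, then~(ii) gives
\[
b^{e(F_z)+e(F_{z'})}=b^{e(F_z\cap F_{z'})}\,b^{e(F_z\cup F_{z'})}\le\Lambda_j\,b^{e(F_z\cup F_{z'})},
\qquad\Lambda_j:=\min\bigl\{b^{\binom j2},\,n^{(1-2\eps)j}\bigr\}.
\]
On taking expectations subject to~(i), each pair in $S_z\cup S_{z'}$ contributes a factor $ub+t=1$, and the slots contribute at most $y^{2k-j}$. So $\E^*[Z_zZ_{z'}]\le\sigma^{-2}\eps^{-j}\Lambda_j$ by~\eqref{eq:y}.

Two uniformly random $k$-sets share $j$ vertices with probability at most $(k^2/n)^j$. Also, $|S_z\cap S_{z'}|\ge2$ requires that $j\ge3$, or that $j=2$ and $c=c'$. Therefore
\[
\Delta\le n^4\Bigl(\frac{a_2}q+\sum_{3\le j\le k}a_j\Bigr),\qquad\text{where}\quad a_j:=\Bigl(\frac{k^2}{\eps n}\Bigr)^j\Lambda_j .
\]
For $j\le3/\eps$ the first term in $\Lambda_j$ gives $a_j\le n^{-j+o(1)}$. For $j>3/\eps$ the second gives $a_j\le n^{-\eps j}$, and these terms sum to $O(n^{-3})$. As $q=n^{1-o(1)}$, this proves~\eqref{eq:Delta}.

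If $S_z\cap S_{z'}=\{x\}$, then in the product model $w_z$ and $w_{z'}$ are independent conditional on $x$ being open. By~\eqref{eq:first}, such terms contribute at most $\pi(x)\bar r(x)^2$ to $\E^*W_x^2$. Since $|S_z|\le k^2$, we infer
\begin{equation}\label{eq:second}
\sum_x\E^*W_x^2\le\sum_x\pi(x)\bar r(x)^2+k^2\Delta
\qquad\text{and}\qquad
\sum_{x\ne x'}\E^*W_{x,x'}^2\le k^4\Delta .
\end{equation}

\subsubsection{Rejected candidates and discarded edges}
We return to the actual process. Let $V_x:=W_x-\bar r(x)\ind{x\text{ open}}$. Recall that $W_x=0$ unless $x$ is open, which has probability $\pi(x)$. Expanding the square and using~\eqref{eq:transfer}--\eqref{eq:second}, we obtain
\[
\sum_x\E V_x^2\le3\xi\sum_x\pi(x)\bar r(x)^2+2k^2\Delta\le n^{5/3+o(1)}
\qquad\text{and}\qquad
\sum_{x\ne x'}\E W_{x,x'}^2\le n^{1+o(1)} .
\]
If $W_x>r(x)$, then $V_x\ge\eta W_x$, and so $V_x^2\ge\eta^2r(x)W_x$. Hence
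\[
\E\sum_{z\text{ rejected}}w_z\le\sum_x\frac{\E V_x^2}{\eta^2r(x)}+\sum_{x\ne x'}\frac{\E W_{x,x'}^2}{\kappa}\le n^{5/3+o(1)} .
\]
The expected number of edges discarded in step $i$ is therefore
\[
h\sum_{\text{pairs }x}\bigl(\pi(x)r(x)-\E\widetilde W_x\bigr)
\le h\Bigl(N-(1-\xi)(1-\eta)N+k^2n^{5/3+o(1)}\Bigr)\le2\eta hN .
\]
An edge left uncovered was closed at time $0$, or was discarded, or is open at time $I$. Since $Ih\le1$ and $u_I\le\eta+h$, the expected number of such edges is at most $\eta N+2\eta N+(\eta+h)N\le5\eta N$. This proves Theorem~\ref{thm:almost}, given Lemma~\ref{lem:indep}.\qed

\subsection{Approximate independence: proof of Lemma~\ref{lem:indep}}\label{sec:indep}
We use only~\eqref{eq:rates}. We show by induction that, simultaneously for all permitted $A,B_1,B_2$, the ratio $\P(\cE_i(A,B_1,B_2))/\Pi_i(A,B)$ lies in $[\ee^{-\delta_i},\ee^{\delta_i}]$, where $\delta_i:=ihn^{-2/5}$. This suffices because $Ih\le1$. At time $0$ the states are independent, and the ratio equals $1$.

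Let $R$ be the set closed in step $i$. The event $\cE_{i+1}(A,B_1,B_2)$ is the disjoint union of the events
\[
\cE_i(A\cup L,\,B_1\setminus L,\,B_2\setminus L)\ \cap\ \{R\cap(A\cup L)=L\}
\]
over all $L\subseteq B$ with $|L\cap B_1|\le1$ and $|L\cap B_2|\le1$. These $L$ include the empty set and all singletons, and have at most two members. By~\eqref{eq:rates} and the Bonferroni inequalities, the conditional probability $\theta_L$ of the second event given the first is
\[
\theta_L=\begin{cases}
1-h\sum_{x\in A}r_i(x)+O(h\ell^2\kappa)&\text{if }L=\varnothing,\\
h/u_i+O(h\ell\kappa)&\text{if }|L|=1,\\
O(h\kappa)&\text{if }|L|=2.
\end{cases}
\]
Moving $L$ from $B$ to $A$ preserves $|A|+|B|$ and multiplies $\Pi_i$ by $(u_i/t_i)^{|L|}\le\eta^{-|L|}$. By induction and $\theta_L\ge0$, the probability of $\cE_{i+1}(A,B_1,B_2)$ is thus within a factor $\ee^{\pm\delta_i}$ of
\[
\Pi_i(A,B)\sum_L\theta_L\Bigl(\frac{u_i}{t_i}\Bigr)^{|L|}
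=\Pi_i(A,B)\Bigl(1-h\sum_{x\in A}r_i(x)+\frac{h|B|}{t_i}+O\bigl(h\ell^2\kappa/\eta^2\bigr)\Bigr).
\]
On the other hand,
\[
\frac{\Pi_{i+1}(A,B)}{\Pi_i(A,B)}=\Bigl(1+\frac h{t_i}\Bigr)^{|B|}\prod_{x\in A}\bigl(1-hr_i(x)\bigr)
=1-h\sum_{x\in A}r_i(x)+\frac{h|B|}{t_i}+O\bigl(h^2n^{o(1)}\bigr).
\]
The two multipliers of $\Pi_i(A,B)$ are $1+o(1)$ and differ by at most $hn^{-1/2+o(1)}=o(hn^{-2/5})$. This completes the induction.\qed

\subsection{Covering the remaining edges: proof of Theorem~\ref{thm:dense}}
To finish with Vizing's theorem, we need the uncovered edges to have small maximum degree. Following~\cite{FK}, we split the graph into independent blocks.

Choose a prime $Q\in[\eta^{-3},2\eta^{-3}]$, and put $s:=\lceil n/Q^2\rceil$, $n_1:=sQ$ and $n_2:=sQ^2$. Then $n_1=n^{1-o(1)}$ and $n\le n_2\sim n$, so by monotonicity it suffices to bound $\ccc(G_{n_2,p})$. Let $\eta_1$ and $q_1$ be the parameters~\eqref{eq:etaq} for $(n_1,p)$. Note that $\eta\le\eta_1\le2\eta$ and $(Q+1)q_1\sim q$.

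Split $n_2$ vertices into $Q^2$ \emph{groups} of size $s$, indexed by the points of the affine plane $\mathbb F_Q^2$. Each line determines a \emph{block} of $n_1$ vertices. A \emph{cross pair}, meaning two vertices from different groups, lies in exactly one block. Independently for each block, take a copy of $G_{n_1,p}$ together with the output of Theorem~\ref{thm:almost}, and place it on the block by a uniformly random bijection. Define a graph $G$ as follows: each cross pair takes its status from its block, and each pair inside a group is an edge with probability $p$, using fresh randomness. Then $G$ is distributed as $G_{n_2,p}$.

Delete all output cliques that have two vertices in one group. The others are cliques of $G$. The lines form $Q+1$ parallel classes, and the blocks of one class are disjoint. Hence the surviving cliques can be properly colored with $(Q+1)q_1$ colors.

Fix a cross pair $vw$. Before the deletions, it is an uncovered edge with probability at most $5\eta_1$. Now condition on the graph and the output of its block, and on the preimages of $v$ and $w$. If $vw$ is covered, fix one clique covering it. Any other pair of this clique is mapped into a single group with probability at most $(s-1)/(n_1-3)\le2/Q$. The clique is thus deleted with probability at most $\eta^{-2}/Q\le\eta$. Altogether, $vw$ ends up as an uncovered edge with probability at most $11\eta$.

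The number of uncovered cross edges at a given vertex is a sum of $Q+1$ independent variables with values in $[0,n_1]$, one for each block containing the vertex. Its mean is at most $11\eta n_2$. By the Chernoff bound it exceeds $22\eta n_2$ with probability at most $\exp(-11\eta Q/3)\le n^{-2}$. Since $s\le\eta n_2$, whp the uncovered edges form a graph of maximum degree at most $23\eta n_2$. We use these edges as cliques of size two. Vizing's theorem then gives
\[
\ccc(G)\le(Q+1)q_1+23\eta n_2+1=(1+o(1))q .
\]
As $\eps$ was arbitrary, Theorem~\ref{thm:dense} follows.\qed

\section{Random sampling of near-optimal colorings}\label{sec:sparse}
In this section we prove Theorem~\ref{thm:sparse}. We write $d:=np$, and assume that $d\ge(\log n)^{\omega(1)}$ and $p\le n^{-a}$. A \emph{coloring} of a graph now means a partition of its vertex set into independent sets. It \emph{joins} a pair if both vertices lie in one class. Thus $\ccc(\overline G)$ is the least number of colorings that together join all non-edges of $G$. Set
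\[
\rho:=2(1-3\eps)(\log d)/d,\qquad Q:=\lceil(\log n)^6\rceil\qquad\text{and}\qquad d_0:=d/\log n .
\]
The chromatic number of $\Gnp$ is whp asymptotic to $d/(2\log d)$, by work of Bollob\'as~\cite{B} and {\L}uczak~\cite{L}. The next theorem says, roughly, that classes of the corresponding size can be spread evenly over all non-edges.

\begin{theorem}[Evenly spread colorings]\label{thm:spread}
Whp there is a probability distribution on the colorings of $\Gnp$ with the following properties.
\begin{itemize}
\item[(a)] Every non-edge is joined with probability at least $\rho$.
\item[(b)] For every vertex $v$ and every vertex set $U\not\ni v$ with $|U|\ge d_0$, with probability at least $1-n^{-2}$ the class of $v$ contains at most $2|U|/Q$ vertices of $U$.
\end{itemize}
\end{theorem}

\subsection{Independent samples: proof of Theorem~\ref{thm:sparse}}
Fix a graph and a distribution as in Theorem~\ref{thm:spread}. Take $q$ independent samples, where
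\[
q:=\Bigl\lceil\frac{\log(n/d_0)}{(1-\eps)\rho}\Bigr\rceil\sim\frac{d\log(1/p)}{2(1-\eps)(1-3\eps)\log d}.
\]
For a vertex $v$, let $U_j$ be the set of its non-neighbors not joined to it by any of the first $j$ samples. Put $X_j:=\min\{1-|U_j|/|U_{j-1}|,\,2/Q\}$ if $|U_{j-1}|>d_0$, and $X_j:=2/Q$ otherwise.

We have $0\le X_j\le2/Q$. By (a), (b) and $\rho\le2/Q$, the mean of $X_j$ given the earlier samples is at least $\rho-n^{-2}\ge(1-\eps/2)\rho$. The Chernoff lower tail bound remains valid under such bounds on the conditional means, by the same exponential moment argument. Hence
\[
\P\Bigl(\sum_{j\le q}X_j\le(1-\eps)q\rho\Bigr)\le\exp\bigl(-\Omega(Qq\rho)\bigr)\le n^{-2}.
\]
If $|U_q|>d_0$, then $d_0<|U_q|\le n\exp(-\sum_jX_j)$, which implies the event above. So whp the non-edges that are never joined form a graph of maximum degree at most $d_0$. Vizing's theorem gives $\ccc(\overline{\Gnp})\le q+d_0+1$. Since $q\ge ad/2\gg d_0$ and $\eps$ was arbitrary, Theorem~\ref{thm:sparse} follows.\qed

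\subsection{Averaging over blocks: proof of Theorem~\ref{thm:spread}}
We deduce Theorem~\ref{thm:spread} from a weaker statement, which is proved in Section~\ref{sec:rule}.

\begin{lemma}\label{lem:rule}
For some $\beta\sim2(1-\eps)^2(\log d)/d$ there is an isomorphism-invariant rule that assigns to each $n$-vertex graph $G$ a distribution on its colorings, with the following property. If $f_G(x)$ is the probability that the pair $x$ is joined, then for every fixed $x$,
\[
\E f_{\Gnp}(x)\ge(1-o(1))\beta\qquad\text{and}\qquad\E f_{\Gnp}(x)^2\le9\beta^2(\log n)^3 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Let $n_1:=\lceil n/Q\rceil$. We construct the distribution on $G=G_{Qn_1,p}$, and then restrict it to the first $n$ vertices. Since $\log(n_1p)\sim\log d$, Lemma~\ref{lem:rule} applies to $(n_1,p)$, with $\beta\sim2(1-\eps)^2Q(\log d)/d$. Partition the vertices uniformly at random into $Q$ blocks of size $n_1$, and color each block by the rule, using separate classes for different blocks.

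The class of $v$ lies inside its block. The number of vertices of $U$ in that block is hypergeometric with mean at most $|U|/Q$. Thus (b) follows from the Chernoff bound and $d_0/Q\gg\log n$.

A non-edge $x$ is joined with probability $\frac{n_1-1}{Qn_1-1}\bar f(x)$, where $\bar f(x)$ is the average of $f_{G[S\cup x]}(x)$ over all $(n_1-2)$-sets $S$ disjoint from $x$. We bound $\bar f(x)$ by Hoeffding's argument for $U$-statistics~\cite{H}, using the second moment as in~\cite{M}. Fix $x$ and condition on $x\notin E(G)$. For disjoint sets $S_1,\dots,S_Q$ as above, the variables $f_j:=f_{G[S_j\cup x]}(x)$ are nonnegative, independent and identically distributed. Since $f$ vanishes on edges, their mean is $\mu\ge(1-o(1))\beta$, and their second moment is at most $V:=10\beta^2(\log n)^3$.

Now $Q\bar f(x)$ is the average of $\sum_jf_j$ over all choices of $S_1,\dots,S_Q$. Jensen's inequality and $\ee^{-z}\le1-z+z^2/2$ for $z\ge0$ thus give
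\[
\E\,\ee^{-\theta Q\bar f(x)}\le\exp\bigl(Q(-\theta\mu+\theta^2V/2)\bigr)\qquad\text{for all }\theta>0.
\]
Taking $\theta=\eps\beta/(2V)$, Markov's inequality yields
\[
\P\bigl(\bar f(x)\le\mu-\eps\beta/2\bigr)\le\exp\bigl(-Q\eps^2\beta^2/(8V)\bigr)=\exp\bigl(-\Omega((\log n)^3)\bigr).
\]
Hence whp $\bar f(x)\ge(1-\eps)\beta$ for all non-edges $x$. This gives (a), as $(1-\eps)^3>1-3\eps$.
\end{proof}

\subsection{Many colorings at once: proof of Lemma~\ref{lem:rule}}\label{sec:rule}
Define
\[
k:=\Bigl\lfloor\frac{2(1-\eps)\log d}p\Bigr\rfloor,\quad r:=\Bigl\lfloor\frac{(1-\eps)n}k\Bigr\rfloor,\quad M:=r\binom k2,\quad\beta:=\frac MN,\quad T:=\Bigl\lfloor\frac1{\beta(\log n)^3}\Bigr\rfloor,
\]
and let $\lambda:=-\log(1-p)\sim p$. Then $k,r,T\to\infty$, and $\beta$ has the required asymptotics. A \emph{tiling} $\tau$ is a sequence of $r$ disjoint $k$-subsets of $[n]$, called \emph{tiles}. Let $C(\tau)$ be the set of the $M$ pairs that lie inside tiles. We will find $T$ tilings that overlap little and contain few edges of $\Gnp$.

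\subsubsection{The overlap of two tilings}
As in second moment arguments for the chromatic number, such as~\cite{AN}, we first need an overlap estimate. A crude one is enough here.

\begin{lemma}\label{lem:overlap}
For a fixed tiling $\tau$ and a uniformly random tiling $\tau'$, let $\Theta:=\E\exp(\lambda|C(\tau)\cap C(\tau')|)$. Then $\Theta$ does not depend on $\tau$, and $\log\Theta=O(pk^2)$.
\end{lemma}
\begin{proof}
The first claim holds by symmetry. Expose the tiles of $\tau'$ one at a time. Given the earlier ones, the next tile $K$ is a uniform $k$-subset of a set of at least $\eps n$ vertices. It adds $\sum_{i\le r}\binom{J_i}2$ to the overlap, where $J_i$ is the size of its intersection with the $i$th tile of $\tau$. Multivariate hypergeometric variables are negatively associated~\cite{JP}, so $\E\prod_i\phi(J_i)\le\prod_i\E\phi(J_i)$ for every increasing $\phi\ge0$. With $\nu:=k^2/(\eps n)$, it thus suffices to show that each $J=J_i$ satisfies
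\begin{equation}\label{eq:J}
\E\,\ee^{\lambda\binom J2}\le\exp\bigl(85\lambda\nu^2+n^{-2}\bigr).
\end{equation}
Indeed, this gives $\log\Theta\le r^2(85\lambda\nu^2+n^{-2})=O(pk^2)$.

We have $\E\binom Jj\le\nu^j/j!$, and hence
\[
\P(J=j)\,\ee^{\lambda\binom j2}\le\bigl(\ee\,\nu\,\ee^{\lambda j/2}/j\bigr)^j .
\]
Let $j_0:=13\max\{\nu,\log n\}$, and suppose that $j_0\le j\le k$. If $j\le1/\lambda$, then the base on the right is at most $\ee^{3/2}/13<1/\ee$. If $j>1/\lambda$, then it is at most $\ee\,\nu\lambda\,\ee^{\lambda k/2}\le d^{-\eps+o(1)}<1/\ee$, because $\nu\lambda=O((\log d)^2/d)$. So the values $J\ge j_0$ contribute at most $\sum_{j\ge j_0}\ee^{-j}\le n^{-2}$ to the expectation.

If $\nu\ge\log n$, then the values $J<j_0$ contribute at most $\ee^{\lambda j_0^2/2}\le\ee^{85\lambda\nu^2}$. Otherwise $\lambda j_0^2=o(1)$, and they contribute at most $1+2\lambda\E\binom J2\le1+\lambda\nu^2$. This proves~\eqref{eq:J}.
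\end{proof}

\subsubsection{Second moment and concentration}
For a tuple $\bt=(\tau_1,\dots,\tau_T)$ of tilings, let $\mu_x(\bt)$ be the number of $j$ with $x\in C(\tau_j)$, and let $C(\bt):=\bigcup_jC(\tau_j)$. Call $\bt$ \emph{balanced} if $\sum_x\mu_x(\bt)^2\le8TM$. For a graph $G$ on $[n]$ define
\[
Y(G):=\min_{\bt\text{ balanced}}\ \sum_{x\in E(G)}\mu_x(\bt),
\]
and write $Y:=Y(\Gnp)$. We first bound $\P(Y=0)$ from below.

A uniformly random tuple satisfies $\E\sum_x\mu_x^2\le N(T\beta+T^2\beta^2)\le2TM$. For a uniformly random tiling $\tau'$, the function
\[
\Psi(\bt):=\E_{\tau'}\exp\Bigl(\lambda\sum_{j\le T}|C(\tau_j)\cap C(\tau')|\Bigr)
\]
has mean $\Theta^T$, as one sees by conditioning on $\tau'$. By Markov's inequality, the set $\cS$ of balanced tuples with $\Psi(\bt)\le4\Theta^T$ contains at least half of all tuples. Consider the following function of $\Gnp$:
\[
X:=\E_{\bt}\Bigl[\ind{\bt\in\cS}\,\ee^{\lambda|C(\bt)|}\,\ind{C(\bt)\cap E(\Gnp)=\varnothing}\Bigr].
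\]
Then $\E X\ge1/2$. Since $|C(\bt)\cap C(\bt')|\le\sum_{i,j}|C(\tau_i)\cap C(\tau'_j)|$, we also have
\[
\E X^2\le\E_{\bt,\bt'}\Bigl[\ind{\bt\in\cS}\,\ee^{\lambda|C(\bt)\cap C(\bt')|}\Bigr]\le\E_{\bt}\bigl[\ind{\bt\in\cS}\Psi(\bt)^T\bigr]\le(4\Theta^T)^T .
\]
As $X>0$ implies $Y=0$, Cauchy--Schwarz and Lemma~\ref{lem:overlap} give
\begin{equation}\label{eq:Y0}
\P(Y=0)\ge(\E X)^2/\E X^2\ge\exp\bigl(-O(T^2pk^2)\bigr).
\end{equation}

We compare this with the following inequality of Boucheron, Lugosi and Massart (apply \cite[Corollary~3]{BLM} to $-Y$).

\begin{lemma}\label{lem:BLM}
Let $Y$ be a bounded function of finitely many independent random variables $\zeta=(\zeta_x)$, and let $Y^{(x)}$ be its value after $\zeta_x$ is replaced by an independent copy. If $\sum_x\E[(Y^{(x)}-Y)_+^2\mid\zeta]\le V$ always holds, then $\P(Y\le\E Y-z)\le\exp(-z^2/(4V))$ for all $z\ge0$.
\end{lemma}

\noindent
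Given the graph, fix a minimizing tuple $\bt$. Resampling a pair $x$ can increase $Y$ only if $x$ becomes an edge, which has probability at most $p$. The increase is then at most $\mu_x(\bt)$. Since $\bt$ is balanced, we may take $V=8pTM$. Lemma~\ref{lem:BLM} with $z=\E Y$, together with~\eqref{eq:Y0}, now yields
\begin{equation}\label{eq:EY}
(\E Y)^2=O\bigl(T^2\cdot TM\cdot(pk)^2\bigr)=O\bigl(T^2n^2/\log n\bigr),
\end{equation}
where we used $TM=T\beta N\le n^2/(\log n)^3$ and $pk\le2\log n$.

\subsubsection{The coloring rule}
For each graph $G$ on $[n]$, fix a balanced tuple attaining $Y(G)$. From each tile remove one endpoint of every edge it contains. In each tiling, turn all vertices outside the remaining tiles into singleton classes. This gives $T$ colorings of $G$. Let $\mu'_x\le\mu_x$ be the number of them that join $x$. There are at most $Y(G)$ removals in total, and each loses fewer than $k$ pairs. For $G=\Gnp$, estimate~\eqref{eq:EY} and $M=\Theta(nk)$ therefore give
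\[
\E\sum_x\mu'_x\ge TM-k\,\E Y=(1-o(1))TM,\qquad\text{while always}\qquad\sum_x(\mu'_x)^2\le8TM .
\]

The rule is as follows: label the vertices by a uniformly random bijection with $[n]$, and pick one of the resulting $T$ colorings uniformly at random. This is isomorphism-invariant. The relabelled random graph is again distributed as $\Gnp$, and the image of a fixed pair $x$ is uniform and independent of it. Hence $\E f_{\Gnp}(x)\ge(1-o(1))M/N$, and Jensen's inequality gives
\[
\E f_{\Gnp}(x)^2\le\frac{8TM}{T^2N}=\frac{8\beta}T\le9\beta^2(\log n)^3 .
\]
This completes the proof of Lemma~\ref{lem:rule}.\qed

\section{Concluding remarks}\label{sec:concl}
Formula~\eqref{eq:main} does not extend to polynomially small $1-p$. Let $1-p=n^{-a}$, where $2/(s+2)<a<2/(s+1)$ for an integer $s\ge3$. Then whp $\dimP(\Gnp)\sim n^{1-a}/(s-1)$, by \cite[Section~4.2]{GPW} and~\eqref{eq:sandwich}. The right-hand side of~\eqref{eq:main} is instead asymptotic to $an^{1-a}/2<n^{1-a}/(s+1)$.

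At the other end of the range, Lemma~\ref{lem:lower} and~\cite{JM} determine the order of magnitude when $np=(\log n)^C$ with $C>2$, but not the constant.

\begin{problem}
Find the whp asymptotics of $\dimP(\Gnp)$ when $np$ is a fixed power of $\log n$.
\end{problem}

Our results do not settle the other two parameters in \cite[Problem~1]{GPW}, namely the least number of cliques that cover, or partition, the edges of $\Gnp$. The algorithm of Section~\ref{sec:alg} is designed to minimize the total size of the cliques. Its clique sizes vary over time, so there is no reason to expect that it also minimizes their number.

\small
\begin{thebibliography}{99}
\bibitem{AN} D.~Achlioptas and A.~Naor. The two possible values of the chromatic number of a random graph. \emph{Ann. of Math.} 162 (2005), 1335--1351.
\bibitem{B} B.~Bollob\'as. The chromatic number of random graphs. \emph{Combinatorica} 8 (1988), 49--55.
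\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. Concentration inequalities using the entropy method. \emph{Ann. Probab.} 31 (2003), 1583--1614.
\bibitem{ER} N.~Eaton and V.~R\"odl. Graphs of small dimensions. \emph{Combinatorica} 16 (1996), 59--85.
\bibitem{F} A.~Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81 (1990), 171--175.
\bibitem{FR} A.~Frieze and B.~Reed. Covering the edges of a random graph by cliques. \emph{Combinatorica} 15 (1995), 489--497.
\bibitem{FK} Z.~F\"uredi and I.~Kantor. Kneser ranks of random graphs and minimum difference representations. \emph{SIAM J. Discrete Math.} 32 (2018), 1016--1028.
\bibitem{GM} S.~Griffiths and L.~Mattos. Clique packings in random graphs. arXiv:2405.00667.
\bibitem{GPW} H.~Guo, K.~Patton and L.~Warnke. Prague dimension of random graphs. \emph{Combinatorica} 43 (2023), 853--884. Numbering refers to the November 2020 version, arXiv:2011.09459.
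\bibitem{H} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem{JP} K.~Joag-Dev and F.~Proschan. Negative association of random variables with applications. \emph{Ann. Statist.} 11 (1983), 286--295.
\bibitem{JM} F.~Joos and L.~Mattos. On the Prague dimension of sparse random graphs. arXiv:2512.08899.
\bibitem{LNP} L.~Lov\'asz, J.~Ne\v{s}et\v{r}il and A.~Pultr. On a product dimension of graphs. \emph{J. Combin. Theory Ser. B} 29 (1980), 47--67.
\bibitem{L} T.~{\L}uczak. The chromatic number of random graphs. \emph{Combinatorica} 11 (1991), 45--54.
\bibitem{M} A.~Maurer. A bound on the deviation probability for sums of non-negative random variables. \emph{J. Inequal. Pure Appl. Math.} 4 (2003), Article~15.
\bibitem{MRSS} A.~Molnar, V.~R\"odl, M.~Sales and M.~Schacht. Representation and dimension of sparse random graphs. Preprint, 2025.
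\bibitem{NP} J.~Ne\v{s}et\v{r}il and A.~Pultr. A Dushnik--Miller type dimension of graphs and its complexity. In \emph{Fundamentals of Computation Theory}, Springer, 1977.
\bibitem{NR78} J.~Ne\v{s}et\v{r}il and V.~R\"odl. A simple proof of the Galvin--Ramsey property of the class of all finite graphs and a dimension of a graph. \emph{Discrete Math.} 23 (1978), 49--55.
\bibitem{NR83} J.~Ne\v{s}et\v{r}il and V.~R\"odl. Products of graphs and their applications. In \emph{Graph Theory}, Lecture Notes in Math. 1018, Springer, 1983.
\end{thebibliography}
\normalsize

\appendix
\section{Lower bound: proof of Lemma~\ref{lem:lower}}\label{sec:lower}
As in~\cite{GPW}, we compare the number of graphs that have a thin covering with the probability of a single typical graph. The new point is the following count, whose base depends on the average degree rather than on $n$.

\begin{lemma}\label{lem:count}
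For an integer $q\ge1$, at most $(11(q+m/n))^{qn}$ graphs $G$ on $[n]$ with $m$ edges satisfy $\cct(\overline G)\le q$.
\end{lemma}
\begin{proof}
Fix a clique covering $\cC$ of $\overline G$ that uses each vertex at most $q$ times. We encode $G$ while maintaining a list of vertex sets, called \emph{fragments}, which is initially empty. The decoder will know this list. The encoder also privately assigns each fragment to a member of $\cC$ containing it, so that fragments assigned to the same member are disjoint. Each vertex thus lies in at most $q$ fragments. In particular, a fragment containing a given vertex can be named by an \emph{index} in $[q]$.

Go through the pairs $vw$ in a fixed order. If some fragment contains both vertices, then $vw$ is known to be a non-edge of $G$, and we write nothing. If $vw\in E(G)$, write the symbol $0$. Otherwise choose $K\in\cC$ containing $v$ and $w$, and consider the fragments assigned to $K$.
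\begin{itemize}
\item If neither vertex lies in one of them, write $1$, create the fragment $\{v,w\}$, and assign it to $K$.
\item If exactly one vertex does, write $2$ or $3$ to indicate which. Record the index of its fragment, and add the other vertex to that fragment.
\item If both do, write $4$, record both indices, and merge the two fragments.
\end{itemize}
The sequence of symbols and the sequence of indices allow the decoder to repeat this procedure, so they determine $G$.

Suppose that the three cases occur $c_0$, $c_1$ and $c_2$ times. The total size of the final fragments is $2c_0+c_1\le qn$, and there are no more merges than creations, so $c_2\le c_0$. Hence the number $c_0+c_1+c_2$ of nonzero symbols and the number $c_1+2c_2$ of indices are both at most $qn$. Pad both sequences at the end so that these numbers equal $qn$; the decoder ignores the padding. There are exactly $m$ zeros, so the number of encodings is at most
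\[
\binom{qn+m}{qn}4^{qn}q^{qn}\le\bigl(4\ee(q+m/n)\bigr)^{qn}\le\bigl(11(q+m/n)\bigr)^{qn}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $q:=\lfloor(1-\eps)nH(p)/(2\log(np\log n))\rfloor\ge1$. Since $H(p)\le p\log(\ee/p)$, we have $q+np=O(np\log n)$. Whp $\Gnp$ has $(1+o(1))pN$ edges and $(1+o(1))(1-p)N$ non-edges, and any fixed graph with these counts has probability $\exp(-(1+o(1))NH(p))$. Summing Lemma~\ref{lem:count} over the possible values $m\le pn^2$ gives
\begin{align*}
\P\bigl(\cct(\overline{\Gnp})\le q\bigr)&\le o(1)+n^2\bigl(11(q+np)\bigr)^{qn}\,\ee^{-(1+o(1))NH(p)}\\
&\le o(1)+n^2\,\ee^{-(\eps-o(1))NH(p)} .
\end{align*}
This tends to zero because $NH(p)\ge n$. As $\eps$ was arbitrary, the lemma follows.
\end{proof}

\end{document}
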